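\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mcal}[1]{\mathcal{#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Reduced Lawson homology is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

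\begin{abstract}
We construct a smooth projective real threefold whose reduced Lawson homology groups $RL_1H_1$ and $RL_1H_2$ are infinite. This settles the finite generation problem for Teh's theory, and shows that the Chow group of a real variety can be infinite modulo norms. The threefold is the product of an elliptic surface and an elliptic curve. The proof rests on a complete computation of its Abel--Jacobi image. For very general parameters this image is, modulo its algebraic part, a free abelian group of infinite rank, with a basis given by isogenies from the curve to the fibers of the surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The reduced Lawson homology groups $RL_qH_n(X)$ of a quasi-projective real variety $X$ were defined by Teh \cite{Teh:real} as homotopy groups of the space of real $q$-cycles modulo cycles of the form $w+\bar w$. They are $\Z/2$-vector spaces, and they carry cycle maps
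$$
cyc_{q,n}:RL_qH_n(X)\to H_n(X(\R);\Z/2)
$$
to Borel--Moore homology. Heller and Voineagu proved that the groups vanish for $n>\dim X$ \cite{HV:VT}. In \cite{HV:filt} they studied the filtration by the images of the cycle maps, and disproved Teh's conjectural description of it. These images are finite. Much less is known about the kernels, and the following basic question is left open in \cite[Section 2]{HV:filt}.

\begin{question}\label{question}
Are the groups $RL_qH_n(X)$ finitely generated?
\end{question}

The answer is yes for $q=0$ and for divisors on a smooth projective variety. Finiteness is also a hypothesis in Teh's generalization of the Harnack--Thom theorem \cite{Teh:HT}. We show that it fails in the first remaining case.

\begin{theorem}\label{main}
There is a smooth projective real threefold $X$ such that $RL_1H_1(X)$ and $RL_1H_2(X)$ are infinite. In particular the norm map $CH_1(X_\C)\to CH_1(X)$ has infinite cokernel.
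\end{theorem}

Taking products, we find that finiteness fails in every bidegree in which the theory is neither zero nor topological.

\begin{corollary}\label{allbi}
Let $1\leq q\leq n$. There is a real variety $Y$ of dimension $\max(n+1,q+2)$ such that $RL_qH_n(Y)$ is infinite. It can be chosen projective, or smooth and quasi-projective. If $n\leq q+1$ it can be chosen smooth and projective.
\end{corollary}

Over $\C$, Chow groups modulo $2$ can be infinite. This is a theorem of Totaro \cite{Tot}, which builds on work of Bloch--Esnault \cite{BE}, Schoen \cite{Sch:modn} and Rosenschon--Srinivas \cite{RS}; see also \cite{Diaz}. It does not answer Question \ref{question}, because conjugation might permute the classes freely. Those proofs detect cycles at a valuation of the ground field, and no nontrivial valuation of $\C$ is preserved by conjugation. To show that a real cycle is not equivalent to $w+\bar w$, one has to say something about every $w$. We do this by finding all cycles on our threefold up to Abel--Jacobi equivalence.

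Let $\mcal{E}\to\P^1$ be the minimal smooth model of the Legendre family
$$
E_x:\quad v^2=u(u-1)(u-x).
$$
Fix $m\geq2$. For a general polynomial $f=\sum_{a=0}^{2m}f_ax^a$, let $C_f$ be the smooth projective curve $y^2=f(x)$, and for $b\neq0,1$ put
$$
S=S_f=\mcal{E}\times_{\P^1}C_f,\qquad X=S\times E_b .
$$
Let $W$ be the quotient of $H^2(S;\Z)$ by the classes fixed by the fiberwise inversion $[-1]$. Let $J$ be the intermediate Jacobian of $W\otimes H^1(E_b;\Z)$, and write $AJ:CH_1(X)_{hom}\to J$ for the Abel--Jacobi map. The torus $J$ is the quotient of the full intermediate Jacobian of $X$ by an abelian variety made up of invariants of algebraically trivial cycles. So nothing is lost in passing to $J$.

Suppose that $b,f_0,\dots,f_{2m}$ are algebraically independent over $\Q$. Let $I$ be the infinite set of $s\in\C\setminus\{0,1\}$ such that $E_s$ is isogenous to $E_b$. For $s\in I$ choose a generator $\phi_s$ of $\Hom(E_b,E_s)\cong\Z$ and a point $P_s\in C_f$ over $s$. The fiber of $S$ over $P_s$ is $E_s$, so the graph of $\phi_s$ is a curve $z_s\subseteq X$. Subtracting a cycle of the form $\alpha\times E_b+\beta\times\{0\}$ gives a homologically trivial cycle $z_s^\flat$, see \eqref{flat}.

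\begin{theorem}\label{structure}
With these assumptions there is a homomorphism
$$
\lambda=(\lambda_s):CH_1(X)\to\bigoplus_{s\in I}\Z
$$
which vanishes on algebraically trivial cycles, sends the $z_s$ to the standard basis, and has the following properties.
\begin{enumerate}
\item If $z$ is homologically trivial then $AJ(z)=\sum_s\lambda_s(z)\,AJ(z_s^\flat)$.
\item If $f$ and $b$ are real then $\lambda_s(\bar z)=\pm\lambda_{\bar s}(z)$, with a sign depending only on $s$.
\end{enumerate}
For very general $(f,b)$ the elements $AJ(z_s^\flat)$ are linearly independent, and so they form a $\Z$-basis of the image of $AJ$.
\end{theorem}

Abel--Jacobi images of infinite rank go back to Clemens \cite{Cle}, see also \cite{Nori:ab, Voi:CY}, and the cycles $z_s$ are close relatives of Schoen's complex multiplication cycles \cite{Sch:CM}. These results are lower bounds. The upper bounds of Green and Voisin \cite{Green}, \cite[Chapter 7]{Voi:book} and of Nori \cite{Nori:conn} say that the image is torsion or comes from an ambient variety. We know of no earlier case in which an image of infinite rank has been given an explicit basis.

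The proof has three steps. First, a normal function on an arbitrary finite cover of the parameter space produces an algebraic solution of a linear differential system. This is a form of the infinitesimal invariant of Griffiths and Green. The system has an infinite-dimensional solution space, but we classify its algebraic solutions in Theorem \ref{algsol}. This gives Theorem \ref{structure} with rational coefficients. Second, we show that the normal functions of cycles form a torsion-free group. Here we degenerate $E_b$, in a topological version of an argument of Gabber \cite{Gab}. Third, an explicit monodromy computation rules out denominators. The idea of bounding divisibility by bounding torsion is that of \cite{BE, Sch:modn}.

Sections \ref{periods} and \ref{solutions} treat the differential system. Theorem \ref{structure} is proved in Section \ref{image}, and the applications to real varieties are in Section \ref{examples}.

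\section{Preliminaries}

Let $X$ be a projective real variety and $G=\mathrm{Gal}(\C/\R)$. The topological group $\mcal{Z}_q=\mcal{Z}_q(X_\C)$ of $q$-cycles is the union of the compact sets $\mcal{Z}_{q,\leq d}$ of differences of effective cycles of total degree at most $d$. Every compact subset lies in one of these. The group $\pi_0\mcal{Z}_q$ consists of cycles modulo algebraic equivalence. Write $\mcal{Z}_q^{G}$ for the subgroup of real cycles and $\mcal{Z}_q^{av}$ for the subgroup of cycles $w+\bar w$.

\begin{definition}[\cite{Teh:real}]
The \textit{reduced Lawson homology} of $X$ is
$$
RL_qH_n(X)=\pi_{n-q}\bigl(\mcal{Z}_q^{G}/\mcal{Z}_q^{av}\bigr).
$$
\end{definition}

We use the following facts from \cite{Teh:real, HV:VT}. There is an exact sequence
\begin{equation}\label{les}
RL_qH_{q+1}(X)\to\pi_0\mcal{Z}_q^{av}\to\pi_0\mcal{Z}_q^{G}\to RL_qH_q(X)\to0,
\end{equation}
and $\pi_0\mcal{Z}_q^G$ is a quotient of $CH_q(X)$. The theory extends to quasi-projective varieties. It is covariant for proper maps, it has localization sequences, and it satisfies $RL_{q+1}H_{n+1}(Y\times\A^1)\cong RL_qH_n(Y)$.

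\begin{lemma}\label{detect}
Let $\mu:\pi_0\mcal{Z}_q\to\Z/2$ be a homomorphism with $\mu(\bar z)=\mu(z)$ for all $z$. Then $z\mapsto\mu(z)$ defines a homomorphism on $RL_qH_q(X)$, and $w+\bar w\mapsto\mu(w)$ defines a homomorphism on $\pi_0\mcal{Z}_q^{av}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{les}. If $w+\bar w=0$ then $w$ has the form $w'-\bar w'$, so the second map is well defined on $\mcal{Z}_q^{av}$. An averaged cycle in $\mcal{Z}_{q,\leq d}$ can be written $w+\bar w$ with $w\in\mcal{Z}_{q,\leq d}$. The two subsets of $\mcal{Z}_{q,\leq d}$ on which $\mu$ is $0$ and $1$ are compact, so their images under $w\mapsto w+\bar w$ are closed. Hence the second map is locally constant on $\mcal{Z}_q^{av}\cap\mcal{Z}_{q,\leq d}$, and therefore constant along paths.
\end{proof}

Next we recall normal functions, see \cite{Voi:book, SZ, Sai}. Tate twists and universal signs are suppressed. Let $\mcal{X}\to U$ be a smooth projective family of complex threefolds over a smooth connected affine variety. Let $H$ be a torsion-free quotient of the variation of Hodge structure $H^3(X_u;\Z)$, normalized to have weight $-1$. Let $z$ be a family of homologically trivial $1$-cycles, with support $Z$. After shrinking $U$, the classes in $H^3(X_u\setminus Z_u;\Z)$ whose residue is a multiple of $z_u$ give, by pushout, an extension of admissible variations of mixed Hodge structure
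$$
0\to H\to\E\to\Z\to0 .
$$
Let $e_\Z$ be a local flat integral section of $\E$ over $1$, and let $e_F$ be a global algebraic section of $F^0\E$ over $1$. The normal function of $z$ is the section $\nu_z$ of the family of intermediate Jacobians represented by $e_F-e_\Z$. Write $[z]\in H^1(U;H)$ for the class of $\E$. We need three standard properties.
\begin{itemize}
\item[(N1)] The form $\nabla e_F$ is algebraic, with values in $F^{-1}H$.
\item[(N2)] The class $[z]$ is the Leray component of the cycle class of $z$ in $H^4(\mcal{X})$. It is also the class of $\nu_z$ as a continuous section of the torus bundle $H_\R/H$.
\item[(N3)] If $H^0(U;H_\Q)=0$ and $[z]$ vanishes in $H^1(U;H_\Q)$, then $\nu_z$ is torsion.
\end{itemize}
Property (N3) is a case of the theorem of the fixed part: the line $H^0(U;\E_\Q)$ is a mixed Hodge substructure, and it splits the extension.

\section{Periods of the family}\label{periods}

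Let $\A$ be the affine space of polynomials $f$ of degree at most $2m$. For $s\in\C$ let $\Pi_s\subseteq\A$ be the hyperplane $f(s)=0$, and let $\Pi_\infty$ be the hyperplane $f_{2m}=0$. Let $\Delta$ be the discriminant hypersurface. Put
$$
T=\A\setminus(\Delta\cup\Pi_0\cup\Pi_1\cup\Pi_\infty),\qquad B=\A^1\setminus\{0,1\}.
$$
The surface $\mcal{E}$ is rational over $\Q$. Its singular fibers $E_0$, $E_1$, $E_\infty$ have types $I_2$, $I_2$, $I_2^*$. For $f\in T$ the surface $S=S_f$ is a double cover of $\mcal{E}$ branched along $2m$ smooth fibers. Write $\iota$ for the covering involution, and use superscripts $\pm$ for the eigenspaces of $[-1]$. We regard $W$ as a local system on $T$, and also, by Poincar\'e duality, as a quotient of $H_2(S;\Z)$.

\begin{lemma}\label{top}
We have $H_1(S;\Z)=H_1(C_f;\Z)$, and $H^*(S;\Z)$ is torsion-free. The space $H^*(S;\Q)^-$ is concentrated in degree $2$, where it equals $W_\Q$ and has dimension $4m$. Components of fibers have class zero in $W$, and $\iota$ acts on $W$ by $-1$.
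\end{lemma}
\begin{proof}
We use the standard theory of elliptic surfaces \cite{SS}. The first sentence holds because $S\to C_f$ has a section and a singular fiber. The Euler characteristic of $S$ is $24$ and $C_f$ has genus $m-1$, so $b_2(S)=4m+18$. The zero section and the fiber components span a lattice of rank $18$. The involution $[-1]$ fixes it, since the component groups are killed by $2$, and acts by $-1$ on its orthogonal complement. For $\mcal{E}$ the corresponding lattice has rank $10=b_2(\mcal{E})$. So $H^2(\mcal{E};\Q)^-=0$, which gives the last claim.
\end{proof}

If $U\to T$ is \'etale and $\mcal{S}_U\to U$ is the family of surfaces, it follows that
\begin{equation}\label{leray}
H^1(U;W_\Q)=H^3(\mcal{S}_U;\Q)^- .
\end{equation}

Let $K=\C(f_0,\dots,f_{2m})$ and $\partial_a=\partial/\partial f_a$. Let $\mcal{W}=H^2_{dR}(S_K)^-$, with its Gauss--Manin connection. Define
$$
\mcal{P}_k=\bigl\{\,p(x)/y^{2k+1}:\ p\in K[x],\ \deg p<(2k+1)m\,\bigr\},\qquad\mcal{P}=\bigcup_k\mcal{P}_k .
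$$
Thus $\mcal{P}$ consists of the elements of $y^{-1}K[x,1/f]$ which vanish at infinity. We have
\begin{equation}\label{deriv}
\partial_a\bigl(x^n/y^{2k+1}\bigr)=-(k+\tfrac12)\,x^{n+a}/y^{2k+3},
\end{equation}
so $\mcal{P}_0$ generates $\mcal{P}$ under differentiation. The periods of $\omega=du/v$ on $E_x$ form a basis of the solutions of Legendre's self-adjoint operator
$$
L=\partial_x\,x(1-x)\,\partial_x-\tfrac14 .
$$
This operator acts on $\mcal{P}$ and commutes with the $\partial_a$.

\begin{proposition}\label{present}
Sending $g$ to the class $[g]$ of $g\,dx\wedge\omega$ defines a horizontal isomorphism $\mcal{P}/L\mcal{P}\cong\mcal{W}$. It takes $\mcal{P}_0$ into $F^2\mcal{W}$.
\end{proposition}
\begin{proof}
Remove from $C_f$ the points where $y=0$ or $x\in\{0,1,\infty\}$. Call the result $C^\circ$, and let $S^\circ$ be its preimage in $S$. The Gauss--Manin connection of $S^\circ\to C^\circ$ is generated by $\omega$, with the relation $L\omega=0$. Since $L$ is self-adjoint, $g\mapsto[g]$ identifies $\mcal{O}(C^\circ)/L\mcal{O}(C^\circ)$ with $H^2_{dR}(S^\circ)^-$, compatibly with the $\partial_a$. The restriction $\mcal{W}\to H^2_{dR}(S^\circ)^-$ is injective by Lemma \ref{top}. The form $dx\wedge\omega$ on $\mcal{E}$ has divisor $-E_\infty$, so $g\,dx\wedge\omega$ is holomorphic on $S$ for $g\in\mcal{P}_0$. Therefore $\mcal{P}_0$ maps into $F^2\mcal{W}$, and $\mcal{P}$ maps into $\mcal{W}$.

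The operator $L$ raises the order of a pole at $x=0$ or $x=1$ by one. At infinity it multiplies a leading term $x^n$, $n\in\Z$, by $-(n+\frac12)^2\neq0$. So if $g\in\mcal{O}(C^\circ)$ is odd under $\iota$ and $Lg\in\mcal{P}$, then $g\in\mcal{P}$. Hence $\mcal{P}/L\mcal{P}\to\mcal{W}$ is injective.

At a root $t$ of $f$, the operator $L$ takes a leading term $(x-t)^\alpha$, $\alpha\in\frac12+\Z$, to a nonzero multiple of $(x-t)^{\alpha-2}$. Hence $L\mcal{P}\cap\mcal{P}_2=L\mcal{P}_0$, and $\dim\mcal{P}/L\mcal{P}\geq5m-m=\dim\mcal{W}$.
\end{proof}

\begin{definition}
A \textit{solution} is a $K$-linear map $\Phi$ from $\mcal{P}$ to the field of meromorphic germs at a point of $\A$ which commutes with all $\partial_a$. It is \textit{algebraic} if its values are algebraic over $K$.
\end{definition}

By Proposition \ref{present}, the solutions vanishing on $L\mcal{P}$ are exactly the \textit{periods} $g\mapsto\langle\alpha,[g]\rangle$, where $\alpha\in W_\C$ is a flat section. Suppose that a solution $\Phi$ continues along all paths in an \'etale $T$-scheme $U$, and that $\Phi\circ L$ is single-valued on $U$. Then $\gamma\Phi-\Phi$ is a period for each loop $\gamma$. This cocycle defines a class $[\Phi]\in H^1(U;W_\C)$.

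\begin{lemma}\label{system}
Setting $\Phi_j=\Phi(x^j/y)$ identifies solutions with tuples $(\Phi_0,\dots,\Phi_{m-1})$ such that
\begin{equation}\label{pde}
\partial_a\Phi_{j+1}=\partial_{a+1}\Phi_j\quad(a<2m,\ j<m-1),\qquad\sum_af_a\partial_a\Phi_j=-\tfrac12\Phi_j\quad(j<m).
\end{equation}
\end{lemma}
\begin{proof}
The equations are necessary by \eqref{deriv}. Conversely, they allow us to move a unit between $j$ and any $a_i$ in the expression $\partial_{a_1}\cdots\partial_{a_k}\Phi_j$. Since $m\geq2$, two such moves transfer a unit between any two of the $a_i$. So the expression depends only on $k$ and $n=j+\sum a_i$. Define $\Phi(x^n/y^{2k+1})$ to be this expression divided by $\prod_{i<k}(-i-\frac12)$, and extend $K$-linearly to $\mcal{P}_k$. Then $\Phi$ respects \eqref{deriv}. The function $\Phi(x^n/y^{2k+1})$ is homogeneous of degree $-k-\frac12$, and Euler's identity for it says that the definitions on $\mcal{P}_k\subseteq\mcal{P}_{k+1}$ agree.
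\end{proof}

The fibers of $S$ provide solutions which are not periods. Let $s\in\C$, and let $U$ be an \'etale $T$-scheme with a given invertible square root of $f(s)$. Then $E_s$ embeds in each surface of the family as the fiber over $P=(s,\sqrt{f(s)})$. The map $H_1(E_s)\to H_1(S)$ is zero. So the homology sequence of the pair $(S,E_s)$ gives an extension of the constant local system $H_1(E_s;\Z)$ by $W$, and hence a map
$$
\kappa_s:H_1(E_s;\Z)\to H^1(U;W).
$$
If $D$ is a relative $2$-cycle with boundary $v$, then $\kappa_s(v)$ is the cocycle $\gamma\mapsto\gamma D-D$. Under \eqref{leray}, $\kappa_s$ is induced by pushforward in Borel--Moore homology along $E_s\times U\subseteq\mcal{S}_U$. It is therefore a morphism of mixed Hodge structures.

\begin{lemma}\label{chain}
For each $v\in H_1(E_s;\C)$ there is a solution $\Phi^v$ with $[\Phi^v]=\kappa_s(v)$. As $v$ varies, the solutions $\Phi^v\circ L$ fill out the span of $g\mapsto g(s)$ and $g\mapsto g'(s)$ if $s\neq0,1$, and the span of $g\mapsto g(s)$ if $s=0,1$.
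\end{lemma}
\begin{proof}
Take a path in $C^\circ$ from a base point to $P$, and transport along it a class in the first homology of the fibers which tends to $v$. The monodromy of $S^\circ\to C^\circ$ has no complex coinvariants. So the boundary at the base point can be cancelled by transporting further classes around loops in $C^\circ$. This gives a relative cycle $D$ with boundary $v$. Put $\Phi^v(g)=\int_Dg\,dx\wedge\omega$. This is a solution, and $\gamma\Phi^v-\Phi^v$ is the period of $\gamma D-D$.

Integrating first over the fibers writes $\Phi^v(g)$ as a sum of integrals of $\varphi g\,dx$, where $\varphi$ is a period of $\omega$. Since $L\varphi=0$, we have $\varphi Lg=\partial_x\bigl(x(1-x)(\varphi g'-\varphi'g)\bigr)$. The boundary terms at the base point cancel, leaving
$$
\Phi^v(Lg)=\lim_{x\to s}\,x(1-x)\bigl(\varphi_vg'-\varphi_v'g\bigr),
$$
where $\varphi_v$ is the period on the path to $P$. If $s\neq0,1$, the pair $(\varphi_v(s),\varphi_v'(s))$ runs over $\C^2$. If $s=0,1$ and $v\neq0$, then $\varphi_v$ has a logarithmic singularity, and the limit is a nonzero multiple of $g(s)$.
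\end{proof}

\section{Algebraic solutions}\label{solutions}

For $s\in\C$ let $\mcal{D}_s$ be the $\C$-span of the solutions $g\mapsto g^{(k)}(s)$, $k\geq0$. Let $\mcal{D}_\infty$ be the span of the solutions given by the coefficients of the expansion of $g$ in powers of $1/x$. These solutions are algebraic, with values in $K(\sqrt{f(s)})$, or in $K(\sqrt{f_{2m}})$ for $s=\infty$. They are linearly independent, because $\mcal{P}$ separates jets at any finite set of points. Put $\mcal{D}=\bigoplus_{s\in\P^1}\mcal{D}_s$.

The system \eqref{pde} is a truncation of the hypergeometric system of the rational normal curve, compare \cite{CDD}. It lacks the second homogeneity equation and is not holonomic. Nevertheless it has only the obvious algebraic solutions.

\begin{theorem}\label{algsol}
Every algebraic solution lies in $\mcal{D}$.
\end{theorem}
\begin{proof}
Let $\Psi$ be an algebraic solution. Every branch of the algebraic function $(\Psi_0,\dots,\Psi_{m-1})$ satisfies \eqref{pde}. Call an irreducible hypersurface $Z\subseteq\A$ \textit{singular} if some branch is not holomorphic at a general point of $Z$. There are finitely many of these. By Hartogs' theorem all branches are holomorphic off their union. Near a smooth point of this union, with local equation $h$, a branch has a Puiseux expansion
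$$
\Psi_j=\sum_\alpha c_{j,\alpha}h^\alpha,
$$
whose coefficients are holomorphic functions of the other local coordinates. Call $\alpha$ a \textit{singular exponent} if $\alpha\notin\Z_{\geq0}$ and some $c_{j,\alpha}$ is nonzero. Below, $\alpha$ denotes the least singular exponent and $c_j=c_{j,\alpha}$.

\textit{Step 1: a singular hypersurface $Z$ is $\Delta$ or some $\Pi_s$.} The coefficient of $h^{\alpha-1}$ in $\partial_a\Psi_j$ is $\alpha c_j\partial_ah$. So \eqref{pde} gives, on $Z$,
$$
c_{j+1}\partial_ah=c_j\partial_{a+1}h,\qquad\sum_af_a\partial_ah=0 .
$$
Since $m\geq2$, some pair $(c_j,c_{j+1})$ is nonzero. Let $s=c_{j+1}/c_j\in\P^1$, which is a function on $Z$. The first equation says that $dh$ is proportional to evaluation of polynomials at $s$. The second says that $f(s)=0$. If $s$ is constant then $Z=\Pi_s$. Otherwise differentiate $f(s)=0$ along a tangent vector $\dot f$ to $Z$ with $\dot s\neq0$. As $\dot f(s)=0$, we get $f'(s)=0$. So $Z=\Delta$.

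\textit{Step 2: $\Delta$ is not singular.} Near a general point of $\Delta$ write $f=(x-t_1)(x-t_2)f^*$, where $t_1$ and $t_2$ are the colliding roots. Use as coordinates $p=t_1+t_2$, $h=(t_1-t_2)^2$ and the coefficients of $f^*$. The functions $x^j/y$, and hence the $\Psi_j$, satisfy the Euler--Poisson--Darboux equation
$$
2(t_1-t_2)\,\partial_{t_1}\partial_{t_2}\Psi_j=(\partial_{t_1}-\partial_{t_2})\Psi_j .
$$
On Puiseux coefficients this reads $4\beta^2c_{j,\beta}=\partial_p^2c_{j,\beta-1}$ for all $\beta$. For $\beta=\alpha$ the right side is zero, so all $c_j$ vanish. Hence there is no singular exponent.

\textit{Step 3: near a suitable point of $\Pi_s$, each branch is the sum of an element of $\mcal{D}_s$ and a holomorphic solution.} The system is preserved by translations of $x$. It is also preserved by $(a,j)\mapsto(2m-a,m-1-j)$, which exchanges $\mcal{D}_0$ and $\mcal{D}_\infty$. So we may assume that $s=0$ and $h=f_0$. By Steps 1 and 2, there is a point with $f_0=f_1=0$ which lies on no singular hypersurface other than $\Pi_0$. We expand there.

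The coefficient of $f_0^{\alpha-1}$ in $\partial_0\Psi_{j+1}=\partial_1\Psi_j$ shows that $c_j=0$ for $j\geq1$. The coefficient of $f_0^\alpha$ in $\partial_a\Psi_1=\partial_{a+1}\Psi_0$, for $a\geq1$, then shows that $c_0$ depends only on $f_1$. By homogeneity $c_0$ is a nonzero multiple of $f_1^k$, where $k=-\alpha-\frac12$. But $c_0$ is holomorphic at $f_1=0$, so $k$ is a nonnegative integer. The solution $g\mapsto g^{(k)}(0)$ has the same leading term up to a nonzero constant. Subtracting a multiple of it removes the exponent $\alpha$. The same argument applies to the difference, and its value of $k$ is smaller. After finitely many steps no singular exponent is left.

\textit{Step 4.} The fundamental group of the complement of the singular hyperplanes is generated by meridians. By Step 3, a meridian changes any branch of $\Psi$ by an element of $\mcal{D}$. So all branches are congruent modulo $\mcal{D}$. Their average is a solution with values in $K$. It vanishes, because a nonzero rational function is not homogeneous of degree $-\frac12$. Thus $\Psi\in\mcal{D}$.
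\end{proof}

\begin{corollary}\label{allsol}
Let $\Phi$ be a solution such that $\Phi\circ L$ is algebraic. Then $\Phi$ is the sum of a period, an element of $\mcal{D}$, and finitely many solutions $\Phi^{v_s}$ with $s\in\C$ and $v_s\in H_1(E_s;\C)$.
\end{corollary}
\begin{proof}
The map $\Theta\mapsto\Theta\circ L$ preserves each $\mcal{D}_s$. It raises the order by exactly two if $s\neq0,1,\infty$, and by exactly one if $s=0,1$. On $\mcal{D}_\infty$ it is triangular with diagonal entries $-(k-\frac12)^2$, $k\geq1$, and so it is bijective. Hence it is injective on $\mcal{D}$, and by Lemma \ref{chain} its cokernel is spanned by the $\Phi^v\circ L$. By Theorem \ref{algsol} we can therefore subtract from $\Phi$ an element of $\mcal{D}$ and some $\Phi^{v_s}$ so that $\Phi\circ L=0$.
\end{proof}

\begin{corollary}\label{noinv}
For every \'etale $U\to T$ we have $H^0(U;W_\Q)=0$.
\end{corollary}
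\begin{proof}
The period $\Phi$ of a global section is single-valued on $U$. By regularity of the Gauss--Manin connection it is algebraic, and so it lies in $\mcal{D}$. We have $\Phi\circ L=0$, and composition with $L$ is injective on $\mcal{D}$.
\end{proof}

\section{The Abel--Jacobi image}\label{image}

For an elliptic curve $E$ we use the quotient
$$
H=W\otimes H^1(E;\Z)=\Hom(H_1(E;\Z),W)
$$
of $H^3(S\times E;\Z)$. We first keep $E$ fixed and work with rational coefficients.

\begin{theorem}\label{rational}
Let $E$ be a complex elliptic curve and let $U\to T$ be \'etale. Let $z$ be a family of homologically trivial $1$-cycles on the threefolds $S_f\times E$, parametrized by $U$. After a further \'etale base change there is an equality
$$
[z]=\sum_s\kappa_s\circ\psi_{s*}:H_1(E;\Q)\to H^1(U;W_\Q),
$$
where $s$ runs over a finite subset of $B$ and $\psi_s\in\Hom(E,E_s)\otimes\Q$.
\end{theorem}
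\begin{proof}
Let $\eta\in H_1(E;\C)$ be Poincar\'e dual to a nonzero holomorphic form, and let $\theta$ be the value of $e_F-e_\Z$ on $\eta$. It is a multivalued section of $\mcal{W}$, and its monodromy cocycle represents $[z](\eta)$. We have
$$
F^{-1}H=F^1\mcal{W}\otimes H^1(E)+\mcal{W}\otimes H^{1,0}(E),
$$
and evaluation at $\eta$ kills the second summand. So by (N1), $\nabla\theta$ is an algebraic $1$-form with values in $F^1\mcal{W}$.

Put $\Phi_j=\langle\theta,[x^j/y]\rangle$ for $j<m$. Since $F^1\mcal{W}$ is orthogonal to $F^2\mcal{W}$,
$$
\partial_a\Phi_j=\langle\theta,\nabla_a[x^j/y]\rangle=-\tfrac12\langle\theta,[x^{a+j}/y^3]\rangle .
$$
Hence the $\Phi_j$ satisfy \eqref{pde}, and they extend to a solution $\Phi$ by Lemma \ref{system}. Put $R(g)=\Phi(g)-\langle\theta,[g]\rangle$. Then $R$ vanishes on $\mcal{P}_0$, and
$$
R(\partial_ag)=\partial_aR(g)+\langle\nabla_a\theta,[g]\rangle .
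$$
By induction $R$ takes values in $\C(U)$. Therefore $\Phi\circ L=R\circ L$ is algebraic and single-valued, and $[\Phi]=[z](\eta)$.

Apply Corollary \ref{allsol}, and pass to an \'etale $U$-scheme on which the finitely many square roots that occur are defined and invertible. Periods and elements of $\mcal{D}$ have trivial class there. So $[z](\eta)$ lies in the complexified image of
$$
\kappa=\sum_s\kappa_s:\bigoplus_sH_1(E_s;\Q)\to H^1(U;W_\Q),
$$
where $s$ runs over a finite subset of $\C$. By conjugation, so does $[z](\bar\eta)$. Thus the image of $[z]$ lies in the image of $\kappa$.

By \eqref{leray} and (N2), $[z]$ is a morphism of mixed Hodge structures, and so is $\kappa$. The source of $\kappa$ is a direct sum of polarizable pure Hodge structures, and so it is semisimple. Hence $[z]$ lifts to a morphism $H_1(E;\Q)\to\bigoplus_sH_1(E_s;\Q)$. The components at $s=0,1$ vanish, because $H_1(E_s)$ then has weight $0$. The others come from elements of $\Hom(E,E_s)\otimes\Q$.
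\end{proof}

From now on $o=(f,b)\in T\times B$ has algebraically independent coordinates, and $k\subseteq\C$ is the algebraic closure of the field they generate. For a $1$-cycle $z$ on $X=S\times E_b$ put
\begin{equation}\label{flat}
z^\flat=z-\bigl(z|_{S\times\{0\}}\bigr)\times E_b-(pr_{S*}z)\times\{0\}.
\end{equation}
The class of $z^\flat$ is a Hodge class in $H^3(S)\otimes H^1(E_b)$, that is, a homomorphism from $E_b$ to the Jacobian of $C_f$. It is zero because $b$ is transcendental over $\Q(f_0,\dots,f_{2m})$. If $z$ is already homologically trivial, then $AJ(z^\flat)=AJ(z)$.

If $z$ is defined over $k$, then $z^\flat$ spreads out over a connected finite \'etale cover $U$ of a Zariski open subset of $T\times B$, all defined over $\overline\Q$. We now write $\nu_z$ for the germ at $o$ of the normal function of $z^\flat$, and $[z]$ for its class. Let
$$
\Lambda=\{\nu_z:z\in CH_1(X_k)\}.
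$$
Analytic continuation of $\nu_z$ along a loop gives the normal function of a Galois conjugate of $z$. So $\Lambda$ is stable under continuation.

Each $s\in I$ is algebraic over $\Q(b)$, so $f(s)\neq0$ and $z_s$ is defined over $k$. Put $\nu_s=\nu_{z_s}$. The cycle $z_s^\flat$ is supported on $E_s\times E_b$, where its class is $\phi_{s*}$. Hence, by the K\"unneth formula,
\begin{equation}\label{classzs}
[z_s]=\kappa_s\circ\phi_{s*}
\end{equation}
with integral coefficients when $b$ is held fixed.

\begin{proposition}\label{span}
Every element of $\Lambda$ has a nonzero multiple in the span of the $\nu_s$.
\end{proposition}
\begin{proof}
Given $z$, let $U_b$ be the connected component, through the base point, of the fiber of $U$ over $b$. Apply Theorem \ref{rational} to $U_b$ and use \eqref{classzs}. After enlarging the cover $U$, we get a cycle $z'=Nz-\sum n_sz_s$ with $N>0$ whose rational class vanishes on $U_b$. Here we use that \'etale base change is injective on $H^1(-;H_\Q)$.

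Let $B'$ be the normalization of $B$ in $U$. Over a Zariski open subset of $B'$ defined over $\overline\Q$, the map $U\to B'$ is a topological fiber bundle with connected fibers. Since $b$ is transcendental, $U_b$ is one of these fibers. So $\pi_1(U_b)$ has normal image in $\pi_1(U)$. We have $H^0(U_b;H_\Q)=0$ by Corollary \ref{noinv}. By inflation and restriction, $H^1(U;H_\Q)\to H^1(U_b;H_\Q)$ is injective. Thus $[z']=0$ rationally, and $\nu_{z'}$ is torsion by (N3).
\end{proof}

The next step is where it matters that $\Lambda$ consists of normal functions of cycles. Arbitrary normal functions become divisible on finite covers.

\begin{proposition}\label{torsionfree}
The group $\Lambda$ is torsion-free.
\end{proposition}
\begin{proof}
Suppose that $\nu_z$ is torsion. It is then given by a flat section $\zeta$ of $H_\Q/H$ on $U$. For a suitable local lift $\tilde\zeta$ to $H_\Q$, the element $e=e_\Z+\tilde\zeta$ lies in $F^0\E$. It is the only rational element of $F^0\E$ over $1$, because $H$ has weight $-1$. So $e$ is a global flat section of $\E_\Q$.

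The vanishing cycles of suitable paths from $b$ to $0$ and to $1$ form a basis of $H_1(E_b;\Z)$. It therefore suffices to show that, on any sheet of $U$ near $b=0$ or $b=1$, the value $\zeta(\delta)\in W_\Q/W$ on the vanishing cycle $\delta$ is zero. The two cases are alike, and we treat $b=0$.

After a base change $b=\beta^r$ and shrinking, we may assume that $U=\overline U\setminus D$. Here $\overline U$ is \'etale over $T\times\A^1_\beta$, and $D=\{\beta=0\}$ is connected and adheres to the given sheet. Let $Z$ be the closure of the support of $z^\flat$ in the pullback to $\overline U$ of the family $S_f\times E_b$. Shrinking again, we may assume that the fibers $Z_d\subseteq S_d\times E_0$, for $d\in D$, have dimension at most one.

Choose coordinates $w_1,w_2$ on $\mcal{E}$ at a node $p$ of $E_0$, with $w_1w_2=b$. Let $E_0'$ be the component of $E_0$ on which $w_2=0$. Let $Z'$ be the closure of the part of $Z|_D$ lying over $E_0'\setminus\{p\}$. The part of $Z'$ over $p$ has dimension at most $\dim D$. So after shrinking $D$ it is a locally trivial family of finite subsets $A_d\subseteq S_d$.

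Let $\Gamma\subseteq D$ be a finite connected graph with $\pi_1(\Gamma)\to\pi_1(D)$ surjective. For $d\in\Gamma$ let $O_d\subseteq S_d$ be a union of disjoint small open balls about the points of $A_d$, varying continuously with $d$. By compactness there is an $\epsilon>0$ such that
$$
Z_d\cap\bigl((S_d\setminus O_d)\times\{|w_1|=\epsilon,\ w_2=0\}\bigr)=\emptyset\qquad\text{for all }d\in\Gamma .
$$
For small $\beta\neq0$ the graph $\Gamma$ deforms to a graph $\Gamma_\beta\subseteq U$ with the same map to $T$. By compactness again, over $\Gamma_\beta$ the set $Z$ misses $(S\setminus O)\times\delta$, where $\delta=\{|w_1|=\epsilon,\ w_2=b/w_1\}$ is the vanishing cycle. Restriction, followed by integration over $\delta$, gives a map of integral local systems on $\Gamma_\beta$,
$$
H^3(X\setminus Z;\Z)\to H^2(S\setminus O;\Z)=H^2(S;\Z)\to W .
$$
It induces a map $\rho:\E\to W$ whose restriction to $H$ is evaluation at $\delta$. Now $\rho(e)$ lies in $H^0(\Gamma_\beta;W_\Q)=H^0(D;W_\Q)$, which is zero by Corollary \ref{noinv}. Therefore $\tilde\zeta(\delta)=-\rho(e_\Z)$ lies in $W$, as required.
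\end{proof}

For a finite set $\Sigma\subseteq I$, let $T_\Sigma$ be the connected \'etale cover of $T\setminus\bigcup_{s\in\Sigma}\Pi_s$ obtained by adjoining all $\sqrt{f(s)}$, $s\in\Sigma$. We hold $b$ fixed, so that the classes $[z_s]$ lie in $H^1(T_\Sigma;H)$.

\begin{lemma}\label{loop}
For each $s\in\Sigma$ there is a homomorphism $H^1(T_\Sigma;H)\to\Z$ which sends $[z_s]$ to $1$ and $[z_{s'}]$ to $0$ for all other $s'\in\Sigma$.
\end{lemma}
\begin{proof}
Choose a disc about $s$ which contains neither $0$, $1$ nor another point of $\Sigma$. Consider the polynomials
$$
f^w=\bigl((x-w)^2-\epsilon^2\bigr)f^*,
$$
where $f^*$ is a general polynomial of degree $2m-2$ with exactly one root $t$ in the disc. Let $w$ go once around the circle $|w-s|=r$, where $\epsilon\ll r\ll|t-s|$. The value $f^w(s)$ winds twice around zero, and the other values $f^w(s')$ do not wind. So this loop lifts to a loop $\gamma$ in $T_\Sigma$.

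Letting $w$ range over $|w-s|\leq r$ contracts the loop in $T\setminus\bigcup_{s'\neq s}\Pi_{s'}$. Hence $\gamma$ acts trivially on $H$, and evaluating cocycles on $\gamma$ defines a homomorphism $H^1(T_\Sigma;H)\to H$. For the same reason it kills $[z_{s'}]$ for $s'\neq s$.

Over the disc the family $\mcal{E}$ is topologically trivial. Use the contraction to identify the surfaces $S_{f^w}$, by translating the roots $w\pm\epsilon$ back to $s\pm\epsilon$. Then $P_s$ travels once along a loop $\ell\subseteq C_f$ whose image encircles these two roots. A relative cycle with boundary $v\in H_1(E_s)$ changes by the torus it sweeps out, and so $\kappa_s(v)(\gamma)=\pm\,\ell\times v$.

Let $\ell'\subseteq C_f$ be a loop lying over the disc, whose image encircles $t$ and one of the two roots. Then $\ell\cdot\ell'=\pm1$. The classes $\ell'\times v'$ are negated by $[-1]$, so intersection with them is defined on $W$. Moreover $(\ell\times v)\cdot(\ell'\times v')=\pm\,v\cdot v'$. Therefore $v\mapsto\ell\times v$ is a split injection $H_1(E_s;\Z)\to W$. The element $\phi_{s*}$ is primitive in $\Hom(H_1(E_b),H_1(E_s))$, since $\phi_s$ is a generator. By \eqref{classzs}, $[z_s](\gamma)$ is a primitive element of the lattice $H$. Compose with a linear form which is $1$ on it.
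\end{proof}

\begin{theorem}\label{basis}
The $\nu_s$, for $s\in I$, form a $\Z$-basis of $\Lambda$.
\end{theorem}
\begin{proof}
They are independent by Lemma \ref{loop}. Let $\nu\in\Lambda$. By Proposition \ref{span} we have $N\nu=\sum_{s\in\Sigma}n_s\nu_s$ for some $N>0$ and some finite $\Sigma$. Multiplication by $N$ is a covering map of torus bundles. So $\nu$ continues along every loop in $T_\Sigma$, with $b$ held fixed. After a small perturbation, such a loop lies over the open set on which the cycle spreads out. The continuation $\nu'$ then belongs to $\Lambda$, and $N\nu'=N\nu$. By Proposition \ref{torsionfree}, $\nu'=\nu$.

Thus $\nu$ is single-valued on $T_\Sigma$. By (N2) it has a class $[\nu]\in H^1(T_\Sigma;H)$, and $N[\nu]=\sum n_s[z_s]$. Lemma \ref{loop} shows that $N$ divides each $n_s$. Using Proposition \ref{torsionfree} once more, we get $\nu=\sum(n_s/N)\nu_s$.
\end{proof}

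\begin{proof}[Proof of Theorem \ref{structure}]
For $z\in CH_1(X_k)$ define $\lambda(z)$ by $\nu_z=\sum\lambda_s(z)\nu_s$. The algebraically trivial classes form a divisible group, so $\lambda$ kills them. Cycles modulo algebraic equivalence do not change under the extension $k\subseteq\C$ of algebraically closed fields. So $\lambda$ extends to all cycles over $\C$.

For cycles defined over $k$, statement (1) follows by evaluating at $o$. Any homologically trivial cycle over $\C$ belongs to a family parametrized by a smooth connected $k$-variety. On this family $\lambda$ is constant and $AJ$ is continuous, and the $k$-points are dense in the classical topology. This proves (1).

Suppose that $o$ is real. Conjugation preserves $k$ and acts on the family of intermediate Jacobians, and $\nu_{\bar z}(u)=\overline{\nu_z(\bar u)}$. Hence $\nu_z\mapsto\nu_{\bar z}$ is a well-defined involution of $\Lambda$. The curve $\bar z_s$ is the graph of $\pm\phi_{\bar s}$ in the fiber over $P_{\bar s}$ or $\iota P_{\bar s}$. Both $[-1]$ and $\iota$ act on $W$ by $-1$, so the involution sends $\nu_s$ to $\pm\nu_{\bar s}$. This proves (2).

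Finally, a nontrivial combination of the $\nu_s$ is a nonzero normal function on a connected cover, and it vanishes only on a proper analytic subset. There are countably many such covers and combinations, as all are defined over $\overline\Q$. For $o$ outside the images of these subsets, the elements $\nu_s(o)=AJ(z_s^\flat)$ are independent.
\end{proof}

\section{Infinite reduced Lawson homology}\label{examples}

Theorem \ref{main} is contained in the following more precise statement.

\begin{theorem}\label{real}
Let $b,f_0,\dots,f_{2m}$ be algebraically independent real numbers. Suppose that $0<b<1$ and that $f$ changes sign on $(0,1)$. Then the real threefold $X=S_f\times E_b$ has infinite $RL_1H_1(X)$ and infinite $RL_1H_2(X)$.
\end{theorem}
\begin{proof}
For $0<s<1$ the curve $E_s$ has two real components. So $E_s(\C)\cong\C/(\Z+i\tau(s)\Z)$ compatibly with conjugation, where $\tau$ is a positive nonconstant analytic function. If $\tau(s)/\tau(b)$ is rational, multiplication by a suitable integer gives a real isogeny $E_b\to E_s$. Then $s\in I$ and $\phi_s$ is real. Such $s$ are dense in $(0,1)$. Let $I_+$ and $I_-$ be the sets of those with $f(s)>0$ and $f(s)<0$ respectively. Both are infinite. For $s\in I_+\cup I_-$, Theorem \ref{structure}(2) shows that Lemma \ref{detect} applies to $\lambda_s$ modulo $2$.

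If $s\in I_+$ then $P_s$ is real, so $z_s$ is a real curve. The homomorphisms $\lambda_s:RL_1H_1(X)\to\Z/2$ show that the classes of these curves are linearly independent. Thus $RL_1H_1(X)$ is infinite.

Let $s\in I_-$. Then $\bar z_s=\iota z_s$, so $\lambda_s(\bar z)=-\lambda_s(z)$ for all $z$, and $\lambda_s$ vanishes on real cycles. We also have $z_s+\bar z_s=\pi^*c_s$. Here $\pi:X\to\mcal{E}\times E_b$ is the double cover, and the real curve $c_s$ is the graph of $\phi_s$.

The surface $\mcal{E}$ is rational over $\R$. By the blow-up formula, $CH_*(\mcal{E}\times E_b)$ is a summand of a finite sum of copies of $CH_*(E_b)$ and $CH_*(E_{b,\C})$. Hence $CH_1(\mcal{E}\times E_b)/2$ is finite. So there is a subgroup $A$ of finite index in $\bigoplus_{I_-}\Z$ such that, for $a\in A$, the cycle $\sum a_sc_s$ is rationally equivalent over $\R$ to $2c$ for some real cycle $c$. Put
$$
w=\sum a_sz_s-\pi^*c .
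$$
Then $w+\bar w$ is rationally equivalent to zero over $\R$. By \eqref{les}, its class in $\pi_0\mcal{Z}_1^{av}$ lifts to $RL_1H_2(X)$. The homomorphism on $\pi_0\mcal{Z}_1^{av}$ attached to $\lambda_s$ by Lemma \ref{detect} sends this class to $\lambda_s(w)=a_s$ modulo $2$. The image of $A$ in $\bigoplus_{I_-}\Z/2$ is infinite, and so $RL_1H_2(X)$ is infinite.
\end{proof}

\begin{example}
By the Lindemann--Weierstrass theorem we may take $m=2$ and
$$
f=e^{\sqrt2}x^4+e^{\sqrt3}x^3+e^{\sqrt5}x^2+e^{\sqrt7}x-e,\qquad b=e^{-\sqrt{11}} .
$$
\end{example}

\begin{proof}[Proof of Corollary \ref{allbi}]
Let $N$ be a nodal cubic whose smooth locus is $\mathbb{G}_m$. For any $Y$ there are surjections
\begin{gather*}
RL_{q+1}H_{n+1}(Y\times\P^1)\to RL_{q+1}H_{n+1}(Y\times\A^1)\cong RL_qH_n(Y),\\
RL_qH_{n+1}(Y\times N)\to RL_qH_{n+1}(Y\times\mathbb{G}_m)\to RL_qH_n(Y).
\end{gather*}
All three come from localization sequences. The two restriction maps are onto because the inclusions of $Y\times\{pt\}$ in $Y\times\P^1$ and $Y\times N$ are split by the projections. The last map is onto because pushforward along $Y\times\{0\}\subseteq Y\times\A^1$ is zero, as one sees by moving $0$ to $\infty$ in $\P^1(\R)$.

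Now let $X$ be as in Theorem \ref{real}. For $n=q$ take $X\times(\P^1)^{q-1}$. For $n>q$ multiply this by $N^{n-q-1}$ or by $\mathbb{G}_m^{n-q-1}$.
\end{proof}

\begin{corollary}
For $X$ as in Theorem \ref{real}, the cycle maps $cyc_{1,1}$ and $cyc_{1,2}$ have infinite kernels. There is a smooth projective variety birational to $\P^7_\R$ for which $cyc_{2,2}$ and $cyc_{2,3}$ have infinite kernels.
\end{corollary}
\begin{proof}
The targets of the cycle maps are finite. For the second claim, embed $X$ in $\P^7_\R$ and blow it up. By \cite[Theorem 3.1]{HV:filt}, the group $RL_2H_{n+1}$ of the blow-up has $RL_1H_n(X)$ as a direct summand.
\end{proof}

\begin{remark}
The kernel of the Borel--Haefliger map is represented by thin cycles, that is, by combinations of subvarieties whose real locus has less than the expected dimension \cite{IS}. Heller and Voineagu \cite{HV:filt} found thin cycles that are nonzero in reduced Lawson homology. On our threefold the thin curves span an infinite-dimensional subspace of $RL_1H_1(X)$.
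\end{remark}

\begin{remark}
Three cases of Question \ref{question} are not decided here. We do not know whether $RL_qH_n(Y)$ can be infinite for $n=\dim Y$, or for $Y$ smooth and projective with $n\geq q+2$. We also have no example defined over a number field, since the proof uses the transcendence of the parameters in an essential way.
\end{remark}

\end{document}
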